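\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\usepackage{hyperref}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zt}{\widehat{\mathbb{Z}}_2}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}

\title[Degrees of self-maps of four-manifolds]
      {Degrees of self-maps of four-manifolds and planarity at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We ask when a closed oriented $4$-manifold has a self-map whose degree is a non-zero multiple of a given prime. At odd primes the fundamental group imposes no restriction. At the prime $2$ it does, and we characterize the groups that occur, for self-maps inducing an isomorphism on $\pi_1$. They include all $3$-manifold groups, and they never contain $F_2\times F_2$ or $\Z^4$. If the fundamental group is torsion-free, one-ended and hyperbolic, then any self-map of even non-zero degree forces the Gromov boundary to embed in $S^2$. Among groups that do not split over $\Z$, this is the only restriction. In particular, every closed oriented $4$-manifold with a generic fundamental group has self-maps of infinitely many degrees, and all the non-zero ones are odd.
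\end{abstract}

\maketitle

\section{Introduction}

For a closed oriented connected manifold $M$, let $D(M)\subseteq\Z$ denote the set of degrees of continuous maps $M\longrightarrow M$. The following problem goes back to Sasao~\cite{Sasao}, and is Problem (iii) in Neofytidis' paper~\cite{Neo}:

\medskip
{\em Given a prime $p$, which manifolds $M$ satisfy $p\Z\cap D(M)=\{0\}$?}
\medskip

If $M$ has positive simplicial volume, or more generally is inflexible in the sense of Crowley and L\"oh~\cite{CL}, then all primes are excluded at once. When $D(M)$ is infinite, answers have come from computations in particular classes. These include $3$-manifolds~\cite{SWWZ}, highly connected manifolds such as simply connected $4$-manifolds~\cite{DW}, and certain direct products~\cite{Neo}. For the related problem of realizing prescribed sets as degree sets between two manifolds, see~\cite{CMV,CMVV} and the survey~\cite{NeoSurvey}.

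In this paper we consider $4$-manifolds with arbitrary fundamental group, and we show that the group alone can exclude the prime $2$, and no other prime. We call a map {\em $\pi_1$-isomorphic} if it induces an isomorphism of fundamental groups. Two examples set the scene.

\begin{ex}\label{ex:disc}
Every finitely presented group $\pi$ is the fundamental group of an oriented $4$-dimensional handlebody $N$ with handles of index at most $2$. For $n\geq5$, the closed $n$-manifold $\partial(N\times D^{n-3})$ has fundamental group $\pi$, and the self-maps of the disc give it $\pi_1$-isomorphic self-maps of all degrees. So from dimension five on, the fundamental group excludes no degree. For $n=4$ the same construction requires an oriented $3$-manifold in place of $N$, and so it only produces $3$-manifold groups.
\end{ex}

\begin{ex}\label{ex:bundle}
Let $M$ be the non-trivial oriented $S^2$-bundle over a closed oriented hyperbolic surface. Then $H^2(M;\Z)$ has a basis $x,u$, with $x$ pulled back from the surface, $x\cdot x=0$ and $x\cdot u=u\cdot u=1$. A self-map $f$ of degree $d\neq0$ is $\pi_1$-isomorphic, so $f^*x=\pm x$. Writing $f^*u=au+bx$, we find $d=\pm a$ and $d=a^2+2ab$. Hence $d$ is odd.
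\end{ex}

In Example~\ref{ex:bundle} the obstruction is the oddness of the intersection form, and it disappears if we replace $M$ by the trivial bundle. We will see that for many groups no such replacement exists, once local coefficients are taken into account.

By a {\em form} on a group $\pi$ we mean a $\Z\pi$-module $V$ together with a symmetric $\pi$-invariant bi-additive map $B\colon V\times V\longrightarrow\Zt$ to the $2$-adic integers. The form is {\em even} if $B(v,v)$ is divisible by $2$ for all $v\in V$. If $M$ is a closed oriented $4$-manifold with fundamental group $\pi$, then each $z\in H_2(M;V)$ has a self-intersection number $z\cdot z\in\Zt$. We say that the group $\pi$ is {\em even} if $z\cdot z$ is even for every even form $(V,B)$ and every $z\in H_2(M;V)$. By Lemma~\ref{l:Wu} below, this does not depend on the choice of $M$.

There is a geometric reason for a group not to be even. Let $\Gamma$ be one of the Kuratowski graphs $K_5$ and $K_{3,3}$, let $C=(\Gamma\times[0,\infty))/(\Gamma\times0)$ be the open cone over $\Gamma$, and let $C_e\subseteq C$ be the sector over a closed edge $e$. Following Bestvina, Kapovich and Kleiner~\cite{BKK}, we consider proper maps $\gamma\colon C\longrightarrow\widetilde K$ to the universal cover of a finite $2$-complex $K$, such that
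\begin{align}\label{eq:diverge}
\{x\in\gamma(C_e) \ | \ \mathrm{dist}(x,\gamma(C_{e'}))\leq R\} \ \text{ is bounded}
\end{align}
for all $R>0$ and all disjoint edges $e,e'$. If such a map exists, we call $\pi_1(K)$ {\em coarsely non-planar}. Our main result is the following:

\begin{thm}\label{t:main}
Let $\pi$ be a finitely presented group.
\begin{itemize}
\item[(a)] Some closed oriented $4$-manifold with fundamental group $\pi$ has $\pi_1$-isomorphic self-maps of all odd degrees.
\item[(b)] Some closed oriented $4$-manifold with fundamental group $\pi$ has a $\pi_1$-isomorphic self-map of even non-zero degree if and only if $\pi$ is even.
\item[(c)] If $\pi$ embeds in the fundamental group of a compact $3$-manifold, or of a finite $3$-dimensional Poincar\'e complex, then $\pi$ is even. If $\pi$ contains a coarsely non-planar subgroup, for instance $F_2\times F_2$ or $\Z^4$, then $\pi$ is not even.
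\end{itemize}
\end{thm}

Here $F_2$ is the free group of rank two. The manifolds that we construct are smooth, while the obstructions apply to all topological manifolds. The restriction to $\pi_1$-isomorphic maps is necessary, as the double self-coverings of $T^4$ show. For torsion-free non-elementary hyperbolic groups it holds automatically, and self-mapping degrees then detect the topology of the Gromov boundary $\partial\pi$:

\begin{thm}\label{t:hyp}
Let $\pi$ be a torsion-free one-ended hyperbolic group. If a closed oriented $4$-manifold with fundamental group $\pi$ has a self-map of even non-zero degree, then $\partial\pi$ embeds in $S^2$. Conversely, if $\partial\pi$ embeds in $S^2$ and $\pi$ does not split over $\Z$, then such a manifold exists.
\end{thm}

In two large classes of groups, it follows that the $3$-manifold groups of Example~\ref{ex:disc} are essentially the only ones that occur:

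\begin{cor}\label{c:three}\
\begin{itemize}
\item[(a)] Let $\pi$ be a torsion-free one-ended hyperbolic group that acts properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex, with $\partial\pi\not\cong S^2$. Then $\pi$ is virtually the fundamental group of a closed oriented $4$-manifold with a self-map of even non-zero degree if and only if $\pi$ is virtually a convex cocompact Kleinian group.
\item[(b)] A right-angled Artin group is the fundamental group of a closed oriented $4$-manifold with a $\pi_1$-isomorphic self-map of even non-zero degree if and only if it is a $3$-manifold group.
\end{itemize}
\end{cor}

For groups of geometric dimension two we can treat each manifold individually:

\begin{thm}\label{t:dim2}
Let $K$ be a finite aspherical $2$-complex whose fundamental group is not free, and let $M$ be any closed oriented $4$-manifold with $\pi_1(M)\cong\pi_1(K)$. Then $D(M)$ contains all odd squares. Moreover, $M$ has a $\pi_1$-isomorphic self-map of even non-zero degree if and only if there is a $\pi_1$-isomorphic map $s\colon K\longrightarrow M$ such that $z\cdot z$ is even for every form $(V,B)$ and every $z\in s_*H_2(K;V)$.
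\end{thm}

Random groups at density less than $1/2$ are, with overwhelming probability, hyperbolic with aspherical presentation complex~\cite{Oll}, and their boundary is the Menger curve~\cite{DGP}. So the next statement settles Sasao's problem for all $4$-manifolds with generic fundamental group.

\begin{cor}\label{c:generic}
Let $\pi$ be a hyperbolic group with Menger curve boundary which is the fundamental group of a finite aspherical $2$-complex. For every closed oriented $4$-manifold $M$ with fundamental group $\pi$ and every prime $p$,
\[
p\Z\cap D(M)=\{0\} \quad\text{if and only if}\quad p=2.
\]
For a suitable such $M$, the set $D(M)$ consists of zero and all odd integers.
\end{cor}

\section{Proofs}

\subsection{Intersection numbers with local coefficients}

Let $X$ be a finite oriented $4$-dimensional Poincar\'e complex with a map $c\colon X\longrightarrow B\pi$, and let $(V,B)$ be a form on $\pi$. For $z=u\cap[X]\in H_2(X;V)$, the self-intersection number is
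\[
z\cdot z=\langle B(u\cup u),[X]\rangle\in\Zt.
\]
Our obstruction comes from two properties of this number. Its parity depends only on the image of $z$ in $H_2(\pi;V)$, and a $\pi_1$-isomorphic self-map multiplies it by the degree.

We will use the following facts about an abelian group $V$. First, $H_3(K(V,2);\Z)=0$, and $H_4(K(V,2);\Z)$ is generated by the images of $[\CP^2]$ under the maps $K(\Z,2)\longrightarrow K(V,2)$ given by the elements of $V$; see~\cite{EM}. In particular, multiplication by $k$ on $V$ acts as $k^2$ on this homology group. Second, $\Ext_{\Z}(V,\Z/2)=0$ if $V$ is torsion-free.

\begin{lem}\label{l:Wu}
For every even form $(V,B)$ on $\pi$ there is a homomorphism $\theta_B\colon H_2(\pi;V)\longrightarrow\Z/2$ such that
\[
z\cdot z\equiv\theta_B(c_*z) \pmod 2
\]
for all $X$, $c$ and $z$ as above.
\end{lem}

\begin{proof}
Since $B$ vanishes on the torsion subgroup of $V$, we may assume that $V$ is torsion-free. Let $q\colon E\longrightarrow B\pi$ be the fibration $E\pi\times_\pi K(V,2)$, in which $B\pi$ sits as the zero section, and let $\iota\in H^2(E,B\pi;V)$ be the tautological class. Every $u\in H^2(X;V)$ is the pull-back of $\iota$ under a lift of $c$ to $E$.

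Consider $\beta=B(\iota\cup\iota) \bmod 2$ in $H^4(E,B\pi;\Z/2)$. On the copy of $[\CP^2]$ in the fibre given by $v\in V$, it takes the value $B(v,v)\bmod2=0$. So $\beta$ restricts to zero on the fibre. The reduced cohomology of the fibre with coefficients in $\Z/2$ vanishes in degrees $0$, $1$ and $3$, and is $\Hom(V,\Z/2)$ in degree $2$. The Serre spectral sequence of the pair $(E,B\pi)$ therefore shows that $\beta=q^*\theta\cup\iota$ for some $\theta\in H^2(\pi;\Hom(V,\Z/2))$. Pulling back to $X$ gives
\[
z\cdot z\equiv\langle c^*\theta\cup u,[X]\rangle=\langle\theta,c_*z\rangle \pmod 2. \qedhere
\]
\end{proof}

If $c$ is $\pi_1$-isomorphic, then $c_*\colon H_2(X;V)\longrightarrow H_2(\pi;V)$ is surjective. Thus a finitely presented group is even if and only if $\theta_B=0$ for all of its even forms.

The proof of the second property adapts an argument familiar from Hopf's problem on self-maps of degree one; compare~\cite{Hau}.

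\begin{lem}\label{l:scale}
Let $M$ and $N$ be closed oriented $4$-manifolds with $\chi(M)=\chi(N)$, and let $f\colon M\longrightarrow N$ be a $\pi_1$-isomorphic map of degree $d\neq0$. Identify both fundamental groups with $\pi$ by means of $f$. Then, for every form $(V,B)$ and every $z\in H_2(M;V)$,
\[
f_*z\cdot f_*z=d\,(z\cdot z).
\]
\end{lem}

\begin{proof}
Take coefficients in an arbitrary $\Q\pi$-module. Let $f^!\colon H_i(N)\longrightarrow H_i(M)$ be the Poincar\'e dual of $f^*\colon H^{4-i}(N)\longrightarrow H^{4-i}(M)$. Then $f_*f^!=d$. So $f_*$ is surjective, $f^*$ is injective, and $f_*$ is bijective on $H_i$ exactly when $f^*$ is bijective on $H^{4-i}$. Being $\pi_1$-isomorphic, $f$ induces isomorphisms on $H_0$, $H_1$, $H^0$ and $H^1$, and hence also on $H^4$, $H^3$, $H_4$ and $H_3$.

Choose finite CW models for $M$ and $N$, and let $\mathcal C$ be the mapping cone of the chain map $C_*(\widetilde M;\Q)\longrightarrow C_*(\widetilde N;\Q)$. It is a finite complex of free $\Q\pi$-modules, and its homology and cohomology with any coefficients are concentrated in degree $3$. By~\cite[Lemma 2.3]{Wall}, the module $H_3(\mathcal C)$ is projective and $H_3(\mathcal C)\oplus\mathcal C_{\mathrm{even}}\cong\mathcal C_{\mathrm{odd}}$. The two free modules here have the same rank, because $\chi(M)=\chi(N)$. By Kaplansky's theorem~\cite{Kap}, a surjective endomorphism of a finitely generated free $\Q\pi$-module is injective. So $H_3(\mathcal C)=0$, and $\mathcal C$ is contractible.

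It follows that $f_*$ is bijective on $H_2(\,\cdot\,;V\otimes\Q)$, so that $f^!f_*=d$ there. Intersection numbers lie in the torsion-free group $\Zt$ and can be computed after tensoring with $\Q$. Hence $f_*z\cdot f_*z=(f^!f_*z)\cdot z=d\,(z\cdot z)$.
\end{proof}

Finally, we describe a universal cycle. Let $K$ be a finite connected $2$-complex with fundamental group $\pi$, and put
\[
A=H^2(K;\Z\pi)=H^2_c(\widetilde K;\Z).
\]
This module is generated by the classes $b_\sigma$ of the cochains dual to the oriented $2$-cells $\sigma$ of $\widetilde K$. A $2$-chain of $K$ with coefficients in $V$ is an equivariant $V$-valued function on these cells, and it is a cycle if and only if it vanishes on compactly supported coboundaries. So $H_2(K;V)=\Hom_\pi(A,V)$. Let $y\in H_2(K;A)$ be the cycle $\sigma\mapsto b_\sigma$, which corresponds to $\id_A$. By right exactness of the tensor product, evaluation on $y$ gives an isomorphism
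\begin{align}\label{eq:eval}
H^2(K;V)\cong(A\otimes V)_\pi
\end{align}
for every $V$, where the subscript denotes coinvariants.

The group $A$ is torsion-free. Indeed, a compactly supported $1$-cocycle on $\widetilde K$ modulo a prime $p$ is the coboundary of a function on the vertices. Lifting the values of this function to $\{0,\dots,p-1\}$ gives a compactly supported integral lift of the cocycle, so the Bockstein $H^1_c(\widetilde K;\Z/p)\longrightarrow A$ vanishes. In particular, $y$ has infinite order if $A\neq0$.

Let $s\colon K\longrightarrow M$ be a $\pi_1$-isomorphic map to a smooth closed oriented $4$-manifold. Let $s'$ be a small perturbation of $s$, chosen so that the two maps are in general position, and let $\tilde s,\tilde s'$ be nearby lifts to the universal covers. For a form $B$ on $A$, the geometric description of intersection numbers reads
\begin{align}\label{eq:geom}
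s_*y\cdot s_*y=\sum_{(\sigma,\tau)}B(b_\sigma,b_\tau)\,(\tilde s\sigma\cdot\tilde s'\tau),
\end{align}
where the sum runs over the $\pi$-orbits of ordered pairs of $2$-cells of $\widetilde K$.

\subsection{Construction of self-maps}

In this subsection, $M$ is a closed oriented $4$-manifold and $K$ is a finite $2$-complex with $A\neq0$. We suppose given $\pi_1$-isomorphic maps
\[
K\stackrel{s}\longrightarrow M\stackrel{r}\longrightarrow K, \qquad r\circ s\simeq\id_K.
\]
Let $\Pi$ be the kernel of $r_*\colon\pi_2(M)\longrightarrow\pi_2(K)$, so that $\pi_2(M)=s_*\pi_2(K)\oplus\Pi$. Let $u\in H^2(M;A)$ be Poincar\'e dual to $s_*y$. The restriction of $u$ to $\pi_2(M)=H_2(M;\Z\pi)\cong H^2(M;\Z\pi)$ is the map $s^*\colon H^2(M;\Z\pi)\longrightarrow A$. For $a\in A$, the class $r^*a\cap[M]$ lies in $\Pi$, because $r_*[M]=0$, and $u$ sends it to $a$. Hence
\[
\Pi=(r^*A\cap[M])\oplus P\cong A\oplus P, \qquad P=\ker(u|_\Pi).
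\]

\begin{prop}\label{p:construct}
In this situation the following hold, with all self-maps $\pi_1$-isomorphic.
\begin{itemize}
\item[(1)] $M$ has self-maps of all odd square degrees. If $P=0$, it has self-maps of all odd degrees.
\item[(2)] If $s_*y\cdot s_*y$ is even for every form $B$ on $A$, then $M$ has a self-map of even non-zero degree.
\end{itemize}
\end{prop}

\begin{proof}
For a $\Z\pi$-module $V$, let $q\colon E(V)\longrightarrow K$ be the fibration $\widetilde K\times_\pi K(V,2)$, with its zero section and its tautological class $\iota$. A class $v\in H^2(M;V)$ determines a lift $g_v\colon M\longrightarrow E(V)$ of $r$ with $g_v^*\iota=v$. For $v\in H^2(M;V)$ and $v'\in H^2(M;V')$, put
\[
x(v)=(g_v)_*[M]\in H_4(E(V);\Z), \qquad v\cdot v'=\langle v\cup v',[M]\rangle\in(V\otimes V')_\pi.
\]
Under the identification (\ref{eq:eval}) we have $u\cdot v=s^*v$. In particular, $u\cdot r^*a=a$ for $a\in H^2(K;V)$.

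\smallskip
{\em Step 1: Properties of $x$.} The map
\begin{align}\label{eq:sum}
H_4(E(V\oplus V'))\longrightarrow H_4(E(V))\oplus H_4(E(V'))\oplus(V\otimes V')_\pi
\end{align}
given by the two projections and by evaluation of $\iota\cup\iota'$ is an isomorphism. To see this, let $U=E(V)\cup_KE(V')$. For $i\geq3$ we have $H_i(U)=H_i(E(V))\oplus H_i(E(V'))$, and the projections split this group off $H_i(E(V\oplus V'))$. The lowest homology of $K(V,2)\wedge K(V',2)$ is $V\otimes V'$, in degree $4$. So $\iota\cup\iota'$ identifies $H_4(E(V\oplus V'),U)$ with $(V\otimes V')_\pi$, and the claim follows from the exact sequence of this pair.

The isomorphism (\ref{eq:sum}) sends $x(v,v')$ to $(x(v),x(v'),v\cdot v')$. Taking $V'=V$ and pushing forward along the addition $V\oplus V\longrightarrow V$, we obtain
\begin{align}\label{eq:quadratic}
x(v+v')=x(v)+x(v')+j(v\cdot v')
\end{align}
for a homomorphism $j\colon(V\otimes V)_\pi\longrightarrow H_4(E(V))$. Since addition is commutative, $j$ factors through $(\mathrm{Sym}^2V)_\pi$. Moreover $x(r^*a)=0$ for $a\in H^2(K;V)$, because $g_{r^*a}$ factors through $K$.

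Since $K$ is $2$-dimensional, the Serre spectral sequence gives an exact sequence
\[
H_4(K(V,2))\longrightarrow H_4(E(V))\longrightarrow H_2(K;V),
\]
whose second map is $\xi\mapsto q_*(\iota\cap\xi)$. This map sends $x(v)$ to $r_*(v\cap[M])$. Therefore
\begin{align}\label{eq:square}
r_*(v\cap[M])=0 \quad\Longrightarrow\quad x(kv)=k^2x(v) \ \text{ for all } k\in\Z.
\end{align}
It also sends $x(u)$ to $y$, so $x(u)$ has infinite order.

\smallskip
{\em Step 2: An approximation of $M$.} Regard $s$ as an inclusion. The pair $(M,K)$ is $1$-connected and $H_2(M,K;\Z\pi)\cong\Pi$, so $H^2(M,K;P)=\Hom_\pi(\Pi,P)$. Hence some $v\in H^2(M;P)$ restricts to the projection $\Pi\longrightarrow P$. We have $r_*(v\cap[M])=h_*y$ for a homomorphism $h\colon A\longrightarrow P$. Replace $v$ by $v-h_*u$, and then replace the resulting class $v$ by $v-r^*s^*v$. The second change does not affect $r_*(v\cap[M])$, because $r_*[M]=0$. So now
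\begin{align}\label{eq:orth}
r_*(v\cap[M])=0, \qquad u\cdot v=0,
\end{align}
and $(u,v)$ still restricts to an isomorphism $\Pi\longrightarrow A\oplus P$.

Put $E=E(A\oplus P)$ and $g=g_{(u,v)}\colon M\longrightarrow E$. Then $g$ is an isomorphism on $\pi_1$ and $\pi_2$. It is surjective on $\pi_3(E)\cong\pi_3(K)$, because $r$ has a homotopy section. So, if we regard $g$ as an inclusion, the pair $(E,M)$ is $3$-connected.

Suppose that $g'\colon M\longrightarrow E$ is another lift of $r$, and that $g'_*[M]=d\,g_*[M]$. The only obstruction to deforming $g'$ into $M$ lies in
\[
H^4(M;\pi_4(E,M))\cong\pi_4(E,M)_\pi\cong H_4(E,M;\Z),
\]
where we have used Poincar\'e duality and the relative Hurewicz theorem. Under these isomorphisms it is the image of $g'_*[M]$, which is zero. So $g'\simeq g\circ f$ for a $\pi_1$-isomorphic map $f\colon M\longrightarrow M$. As $g_*[M]$ has infinite order, $\deg(f)=d$.

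\smallskip
{\em Step 3: The choice of $g'$.} Let $d=k^2\neq0$. If $P=0$, then $v=0$, and we allow $d$ to be any non-zero integer. For $a\in H^2(K;A)=(A\otimes A)_\pi$, let $g'$ be the lift given by the pair $(du+r^*a,\,kv)$. We compute the three components of $g'_*[M]$ in (\ref{eq:sum}), using (\ref{eq:quadratic}), (\ref{eq:square}) and (\ref{eq:orth}):
\begin{align*}
x(du+r^*a)&=d\,x(u)+j\Big(\tfrac{d(d-1)}{2}\,u\cdot u+d\,a\Big),\\
x(kv)&=d\,x(v),\\
(du+r^*a)\cdot kv&=dk\,u\cdot v+k\,\langle a,r_*(v\cap[M])\rangle=0.
\end{align*}
Let $\lambda$ be the image of $u\cdot u$ in the quotient $S=(\mathrm{Sym}^2A)_\pi$ of $(A\otimes A)_\pi$. We can choose $a$ with $g'_*[M]=d\,g_*[M]$, and so obtain a self-map of degree $d$, as soon as
\begin{align}\label{eq:div}
\tfrac{d(d-1)}{2}\,\lambda\in dS.
\end{align}
This always holds for odd $d$, which proves (1).

The forms $B$ on $A$ are precisely the homomorphisms $S\longrightarrow\Zt$, and $B(\lambda)=s_*y\cdot s_*y$. Let $S'$ be the quotient of $S$ by its torsion subgroup. Since $\Ext_\Z(S',\Z/2)=0$, every homomorphism $S'\longrightarrow\Z/2$ lifts successively to $\Z/4,\Z/8,\dots$, and thus to $\Zt$. Under the hypothesis of (2), all these homomorphisms therefore vanish on $\lambda$. So $\lambda=2\mu+\nu$ with $\mu,\nu\in S$ and $m\nu=0$ for some $m\geq1$. Then (\ref{eq:div}) holds for $d=(2m)^2$.
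\end{proof}

\subsection{Proof of Theorem \ref{t:main} (a) and (b)}

Let $K$ be the $2$-complex of a finite presentation of $\pi$. We include a trivial relator, so that $A\neq0$. Let $N\simeq K$ be a smooth oriented $4$-dimensional handlebody with a $1$-handle for each generator and a $2$-handle for each relator, and let $M=\partial(N\times[0,1])$ be its double. The inclusion of $N\times0$ and the projection to $N$ give $\pi_1$-isomorphic maps $s$ and $r$ with $r\circ s\simeq\id_K$. The module $\Pi$ is the image of $H_3(N\times[0,1],M;\Z\pi)$, which equals $r^*A\cap[M]$ by Lefschetz duality. So $P=0$, and (a) follows from Proposition~\ref{p:construct} (1).

Assume now that $\pi$ is even. Let $\sigma_1,\dots,\sigma_l$ be lifts to $\widetilde K$ of the $2$-cells of $K$, and put $b_i=b_{\sigma_i}$. For a form $B$ on $A$, the function $a\mapsto B(a,a)\bmod2$ is additive and $\pi$-invariant. So the even forms make up the kernel of the homomorphism
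\[
B\mapsto(B(b_1,b_1),\dots,B(b_l,b_l))\in(\Z/2)^l.
\]
The homomorphism $B\mapsto s_*y\cdot s_*y\bmod2$ vanishes on this kernel. Hence there are $w_1,\dots,w_l\in\{0,1\}$ such that
\[
s_*y\cdot s_*y\equiv\sum_{i=1}^lw_iB(b_i,b_i)\pmod2 \quad\text{for all forms $B$ on $A$}.
\]
In (\ref{eq:geom}) we may assume that $s(K)$ meets the $i$-th $2$-handle in its core, and that $s'(K)$ meets it in a disc bounded by a fixed parallel copy of the attaching circle. Changing the framing of this handle by one changes the intersection number of these two discs by $\pm1$, and affects no other intersections. So it changes $s_*y\cdot s_*y$ by $\pm B(b_i,b_i)$. After changing the $i$-th framing by $w_i$ for each $i$, we obtain a double to which Proposition~\ref{p:construct} (2) applies.

Conversely, let $M$ be any closed oriented $4$-manifold with fundamental group $\pi$ and classifying map $c$, and let $f$ be a $\pi_1$-isomorphic self-map of even degree $d\neq0$. Let $(V,B)$ be an even form and $\eta\in H_2(\pi;V)$. Since $c\circ f$ is $\pi_1$-isomorphic, $\eta=c_*f_*z$ for some $z\in H_2(M;f^*V)$. By Lemmas~\ref{l:Wu} and~\ref{l:scale},
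\[
\theta_B(\eta)\equiv f_*z\cdot f_*z=d\,(z\cdot z)\equiv0\pmod2.
\]
Thus $\pi$ is even.

\subsection{Proof of Theorem \ref{t:main} (c)}

First, a finitely presented subgroup $H$ of an even group $G$ is even. Indeed, an even form $(V,B)$ on $H$ induces an even form on $G$, namely the orthogonal sum $\Z G\otimes_{\Z H}V=\bigoplus_{G/H}gV$. Let $M$ have fundamental group $H$ and let $z\in H_2(M;V)$. Then $z\cdot z$ is unchanged when we enlarge the coefficients to the induced module, and it is even by Lemma~\ref{l:Wu} applied to $M\longrightarrow BG$.

\smallskip
{\em Three-dimensional groups are even.} A compact $3$-manifold with boundary is a retract of its double. So it suffices to treat $G=\pi_1(Y)$, where $Y$ is a finite $3$-dimensional Poincar\'e complex. Let $L$ be the orientation line bundle of $Y$, and let $X$ be the unit circle bundle of $L\oplus\R$. It is an orientable $4$-dimensional Poincar\'e complex, with a map $X\longrightarrow Y\longrightarrow BG$. Every class in $H_2(G;V)$ is the image of a class $z\in H_2(X;V)$ carried by the section $(0,1)$. The fibrewise reflection $(-1)\oplus1$ fixes this section and reverses the orientation of $X$. Hence $z\cdot z=-z\cdot z$, so $z\cdot z=0$. By Lemma~\ref{l:Wu}, $\theta_B=0$ for every even form on $G$.

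\smallskip
{\em Coarsely non-planar groups are not even.} Let $\gamma\colon C\longrightarrow\widetilde K$ be a proper map satisfying (\ref{eq:diverge}), and put $\pi=\pi_1(K)$. We will construct an even form on $A$ for which $s_*y\cdot s_*y$ is odd.

Orient the edges of $\Gamma$. There are signs $\varepsilon(e,e')=\varepsilon(e',e)=\pm1$, defined for disjoint edges, such that $\sum_e\varepsilon(e,e')\,e$ is a $1$-cycle for every $e'$. For $K_5$, let $\varepsilon([i,j],[k,l])$ be the sign of the permutation $(i,j,k,l,m)$ of the five vertices. For $K_{3,3}$, with vertices $p_i,q_j$ indexed by $\Z/3$, let $\varepsilon([p_i,q_j],[p_k,q_l])\equiv(k-i)(l-j)\bmod3$. Below, sums over $(e,e')$ run over ordered pairs of disjoint edges.

After subdividing $C$ and moving $\gamma$ by a bounded distance, we may assume that $\gamma$ is cellular. Then $z_e=\gamma_*[C_e]$ is a locally finite integral $2$-chain in $\widetilde K$, and $\sum_e\varepsilon(e,e')z_e$ is a cycle for every $e'$. For compactly supported $2$-cochains $a,a'$ on $\widetilde K$, put
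\[
B(a,a')=\sum_{g\in\pi}\ \sum_{(e,e')}\varepsilon(e,e')\,\langle ga,z_e\rangle\,\langle ga',z_{e'}\rangle\in\Z.
\]
The sum is finite by (\ref{eq:diverge}). It is symmetric and $\pi$-invariant, and it vanishes when $a$ is a compactly supported coboundary. So it defines a form on $A$. This form is even, because $(e,e')$ and $(e',e)$ contribute equally to $B(a,a)$.

Let $s\colon K\longrightarrow M$ be a $\pi_1$-isomorphic map to a smooth closed oriented $4$-manifold. The chain
\[
\zeta=\sum_{(e,e')}\varepsilon(e,e')\,[C_e]\times[C_{e'}]
\]
is a locally finite $4$-cycle in $C\times C$. Suppose that $\alpha,\alpha'\colon C\longrightarrow\widetilde M$ are at bounded distance from $\tilde s\circ\gamma$. Since $\tilde s$ is a quasi-isometry and $\gamma$ is proper, (\ref{eq:diverge}) shows that only a compact part of the support of $\zeta$ is mapped to the diagonal by $\alpha\times\alpha'$. So $(\alpha\times\alpha')_*\zeta$ has an intersection number $I(\alpha,\alpha')\in\Z$ with the diagonal of $\widetilde M\times\widetilde M$. For the same reason, this number is invariant under homotopies that move points by a bounded distance. Substituting the definition of $B$ into (\ref{eq:geom}) turns the sum over orbits into a sum over all pairs of cells:
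\[
s_*y\cdot s_*y=\sum_{\sigma,\tau}\ \sum_{(e,e')}\varepsilon(e,e')\,z_e(\sigma)\,z_{e'}(\tau)\,(\tilde s\sigma\cdot\tilde s'\tau)=I(\tilde s\circ\gamma,\tilde s'\circ\gamma).
\]

To find the parity of this number, we use a linear model $C\subseteq\R^4$. For $K_5$, send the vertices to five spanning vectors with sum zero. For $K_{3,3}$, send the $p_i$ to three vectors that span $\R^2\times0$ and have sum zero, and the $q_j$ to three such vectors in $0\times\R^2$. The sector $C_e$ goes to the positive span of the endpoints of $e$. A generic vector $w\in\R^4$ can be written in exactly one way as $w=\xi-\xi'$, with $\xi\in C_e$ and $\xi'\in C_{e'}$ for some disjoint edges $e,e'$. Indeed, for $K_5$ the five coefficients of $w$ are distinct and are determined up to a common additive constant. Exactly one choice of this constant makes two of them positive, two negative and one zero. For $K_{3,3}$ the same argument applies in each of the two planes, with one coefficient positive, one negative and one zero. Thus, over all pairs $(e,e')$, the sectors $C_e$ and $C_{e'}+w$ have exactly one intersection point in total, and it is transverse.

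Now deform $\tilde s\circ\gamma$ on a compact set to a map $\alpha$ with the following properties. Near the apex, $\alpha$ is the linear model in a chart of $\widetilde M$, and no other point of $C$ is sent to the origin of this chart. Away from the apex, the sectors over disjoint edges meet only in finitely many transverse interior points. Let $\alpha'$ be obtained from $\alpha$ by a translation by a small generic vector $w$ near the apex, cut off so that $\alpha'=\alpha$ outside a small neighbourhood of the apex. This neighbourhood contributes $\pm1$ to $I(\alpha,\alpha')$, by the previous paragraph. Every other intersection point is counted once for $(e,e')$ and once for $(e',e)$. Hence $s_*y\cdot s_*y=I(\alpha,\alpha')$ is odd, and $\pi$ is not even.

The groups $F_2\times F_2$ and $\Z^4$ are covered by the following lemma, which completes the proof.

\begin{lem}\label{l:Artin}
Let $\Delta$ be a finite simplicial graph with a component that is neither a tree nor a triangle. Then the right-angled Artin group of $\Delta$ is coarsely non-planar.
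\end{lem}

\begin{proof}
Let $K$ be the standard presentation complex, and let $n$ be the number of vertices of $\Delta$. Let $O(\Delta)$ be the graph with vertices $v^{+1},v^{-1}$ for each vertex $v$ of $\Delta$, and with the four edges $v^{\pm1}w^{\pm1}$ for each edge $vw$. Each edge of $O(\Delta)$ spans a quadrant of squares at the base point of $\widetilde K$, and this defines a map from the open cone over $O(\Delta)$ to $\widetilde K$. Its composite with the Lipschitz map $\widetilde K\longrightarrow\R^n$ given by abelianization is the embedding onto a union of coordinate quadrants. So the map is proper, and cones over disjoint subgraphs satisfy (\ref{eq:diverge}). By Kuratowski's theorem, it remains to show that $O(\Delta)$ is not planar.

The graph $\Delta$ has a subgraph $\Delta'$ which is either a cycle of length $m\geq4$ or a triangle with one pendant edge. In the first case, $O(\Delta')$ has $2m$ vertices, $4m$ edges and no triangles, whereas a planar graph with $2m$ vertices and no triangles has at most $4m-4$ edges. In the second case, $O(\Delta')$ contains the graph of the octahedron together with an additional path between two antipodal vertices. The octahedral graph has a unique embedding in $S^2$, and there antipodal vertices lie on no common face. So $O(\Delta')$ is non-planar in both cases.
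\end{proof}

\subsection{Proof of Theorem \ref{t:hyp}}

Let $f$ be a self-map of even non-zero degree. The image of $\pi_1(f)$ has finite index. By Bridson, Hinkkanen and Martin~\cite{BHM}, an endomorphism of a torsion-free non-elementary hyperbolic group with image of finite index is an automorphism. So $f$ is $\pi_1$-isomorphic, and $\pi$ is even by Theorem~\ref{t:main} (b).

Suppose that $\partial\pi$ does not embed in $S^2$. The boundary of a one-ended hyperbolic group is a Peano continuum without cut points~\cite{BM,Swarup}. By Claytor's theorem~\cite{Claytor}, such a continuum embeds in $S^2$ unless it contains a Kuratowski graph. So there is a Kuratowski graph $\Gamma\subseteq\partial\pi$.

Let $Q$ be a contractible Rips complex of $\pi$. By Bestvina and Mess~\cite{BM}, $\partial\pi$ is a $Z$-set in $Q\cup\partial\pi$. Hence there is a homotopy $H\colon\Gamma\times[0,1]\longrightarrow Q\cup\partial\pi$ such that $H_0$ is the inclusion and $H_t(\Gamma)\subseteq Q$ for $t>0$. As $Q$ is contractible, we may assume that $H_1$ is constant. Define
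\[
\gamma\colon C\longrightarrow Q, \qquad \gamma(x,t)=H\big(x,\tfrac1{1+t}\big).
\]
This map is proper, and the limit points of $\gamma(C_e)$ in $\partial\pi$ lie in $e$. Sequences at bounded distance from each other have the same limit points in $\partial\pi$, so (\ref{eq:diverge}) holds. Cellular approximation moves $\gamma$ by a bounded distance into the $2$-skeleton of $Q$, which is the universal cover of a finite $2$-complex with fundamental group $\pi$. So $\pi$ is coarsely non-planar, contradicting Theorem~\ref{t:main} (c).

For the converse, assume that $\partial\pi\subseteq S^2$ and that $\pi$ does not split over $\Z$. If $\partial\pi$ is $2$-dimensional, then it contains an open disc, and so it is $S^2$ by~\cite[Theorem 4.4]{KB}. If $\partial\pi$ is $1$-dimensional, we use two results of Kapovich and Kleiner~\cite{KK}. First, a $1$-dimensional boundary of a torsion-free one-ended hyperbolic group without splittings over $\Z$ is a Menger curve or a Sierpi\'nski carpet. In our case it is a carpet, by planarity. Second, a torsion-free hyperbolic group with carpet boundary embeds in its double along the peripheral subgroups, which is a torsion-free hyperbolic group with boundary $S^2$.

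So in either case $\pi$ embeds in a torsion-free hyperbolic group with boundary $S^2$. By~\cite{BM}, such a group is the fundamental group of a finite aspherical $3$-dimensional Poincar\'e complex. Theorem~\ref{t:main} (c) shows that $\pi$ is even, and Theorem~\ref{t:main} (b) provides the manifold.

\subsection{Proof of Corollary \ref{c:three}}
\begin{itemize}
\item[(a)] A torsion-free convex cocompact Kleinian group is the fundamental group of a compact $3$-manifold, so one direction follows from Theorem~\ref{t:main}. For the other, we apply Theorem~\ref{t:hyp} to a subgroup of finite index and find that $\partial\pi$ embeds in $S^2$. Ha\"issinsky~\cite{Hai} proved that a hyperbolic group whose boundary is planar and different from $S^2$, and which acts properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex, is virtually convex cocompact Kleinian.
\item[(b)] By Droms~\cite{Droms}, a right-angled Artin group is a $3$-manifold group if and only if each component of its defining graph is a tree or a triangle. The claim now follows from Theorem~\ref{t:main} and Lemma~\ref{l:Artin}.
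\end{itemize}

\subsection{Proof of Theorem \ref{t:dim2} and Corollary \ref{c:generic}}

Put $\pi=\pi_1(K)$. If $A=0$, then $H^2(\pi;V)=0$ for all $V$ by (\ref{eq:eval}), and so $\pi$ is free by Stallings' theorem. Thus $A\neq0$. Since $K$ is $2$-dimensional, there is a $\pi_1$-isomorphic map $s\colon K\longrightarrow M$. Since $K$ is aspherical, every such $s$ has a homotopy left inverse $r$. So Proposition~\ref{p:construct} gives the odd squares, as well as the sufficiency of the stated condition. Conversely, if $f$ is a $\pi_1$-isomorphic self-map of even non-zero degree, then $f\circ s$ satisfies the condition by Lemma~\ref{l:scale}. This proves Theorem~\ref{t:dim2}.

The Menger curve is connected and does not embed in $S^2$. So a group as in Corollary~\ref{c:generic} is torsion-free and one-ended, and $2\Z\cap D(M)=\{0\}$ by Theorem~\ref{t:hyp}. For odd $p$ we have $p^2\in D(M)$ by Theorem~\ref{t:dim2}. The last assertion of the corollary follows from Theorem~\ref{t:main} (a).

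\section{Examples}\label{s:examples}

\subsection{Planarity and three-manifold groups}

The parity count in the proof of Theorem~\ref{t:main} (c) is van Kampen's~\cite{vK}. Its integral form for a Kuratowski graph in $S^3$ is the Simon invariant, which is always odd and arose in the study of chiral molecules; see~\cite{Tan}. The use of diverging cones in groups is due to Bestvina, Kapovich and Kleiner~\cite{BKK}, whose work is the closest predecessor of ours. They obstruct proper actions on contractible manifolds. In particular, a cone over a Kuratowski graph prevents a proper action on a contractible $3$-manifold. Here the same configuration is placed in a $4$-manifold, where it does fit, and its odd self-intersection number is played against the degree of a self-map.

On the constructive side, the study of a $4$-manifold through the image of its fundamental class in a Postnikov approximation goes back to Hambleton and Kreck~\cite{HK}, and was developed by Baues and Bleile~\cite{BB}. For $2$-dimensional groups, the splitting $\pi_2(M)\cong A\oplus P$ appears in Hillman's work~\cite{Hil}.

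For hyperbolic groups that split over $\Z$, we have shown that planarity of the boundary is necessary, but our converse is only the virtual one of Corollary~\ref{c:three} (a). For the remaining groups, the question whether only $3$-manifold groups occur is a known one:

\begin{rem}
Cannon's conjecture for torsion-free groups asserts that a torsion-free hyperbolic group with boundary $S^2$ is the fundamental group of a closed hyperbolic $3$-manifold. By Theorem~\ref{t:hyp} and its proof, together with geometrization, it is equivalent to the following statement. {\em If a closed oriented $4$-manifold has a self-map of even non-zero degree, and its fundamental group is torsion-free, one-ended, hyperbolic and does not split over $\Z$, then this group is a $3$-manifold group.}
\end{rem}

\subsection{Applications}

The examples with $2\Z\cap D(M)=\{0\}$ in~\cite{Neo} are products of torus semi-bundles. Each factor is finitely covered by a torus bundle, which has a self-map of degree $4$. The manifold of Example~\ref{ex:bundle} is finitely covered by a product with $S^2$. In contrast, our obstruction survives in all finite covers.

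\begin{ex}
Let $\pi$ be a torsion-free one-ended hyperbolic group whose boundary does not embed in $S^2$. It may be a random group, or the fundamental group of a closed hyperbolic manifold of dimension at least four. By Theorems~\ref{t:main} (a) and~\ref{t:hyp}, there is a smooth closed oriented $4$-manifold $M$ with fundamental group $\pi$ and
\[
D(M)=\{0\}\cup\{2k+1 \ | \ k\in\Z\}.
\]
No finite cover of $M$ has a self-map of even non-zero degree, and this remains true after connected sum with any simply connected $4$-manifold.
\end{ex}

Hyperbolicity is not needed to control all self-maps:

\begin{ex}
The group $F_2\times F_2$ is torsion-free and residually finite. By Hirshon's theorem~\cite{Hir}, each of its endomorphisms with image of finite index is injective. Such an endomorphism is then also surjective, because the Euler characteristic of the group is non-zero. So if $M$ is any closed oriented $4$-manifold with fundamental group $F_2\times F_2$, all its self-maps of non-zero degree are $\pi_1$-isomorphic. By Theorems~\ref{t:main} and~\ref{t:dim2}, $D(M)$ contains all odd squares and no even integer other than zero.
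\end{ex}

Finally, these computations can be fed into the product theorem of~\cite{Neo}. It states that $D(W\times M)=D(W)\cdot D(M)$ if $W$ receives no map of non-zero degree from a non-trivial product, and the rational cohomological fundamental class of $W$ pulls back to zero under every map $M\longrightarrow W$.

\begin{ex}
Let $W$ be a closed oriented hyperbolic manifold of dimension at least five, and let $M$ be any $4$-manifold as in Corollary~\ref{c:generic}. Then $W$ is not dominated by a product~\cite{KL}, and the second condition holds for dimension reasons. Since $D(W)\subseteq\{-1,0,1\}$, we have $p\Z\cap D(W\times M)=\{0\}$ if and only if $p=2$.
\end{ex}

\end{document}
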